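\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\qed}{\hfill\rule{0.5em}{0.809em}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\par\medskip}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{{\large\bf The Alon-Tarsi number of the union of a graph\\ and a bipartite graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Alon-Tarsi theorem to orientations in which the parity condition is checked only outside a bipartite subgraph, at the price of counting the checked arcs twice. Hence $AT(H\cup B)\le 2AT(H)+AT(B)-2$ for every graph $H$ and every bipartite graph $B$. For graphs that split into two induced forests, this determines the Alon-Tarsi number up to an additive error of $2$, and gives the bound $5$ in the plane and on the torus from Euler's formula alone. The proof uses Hodge theory.
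\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph whose vertices are linearly ordered. Its graph polynomial is
$$P_G=\prod_{uv\in E,\ u<v}(x_v-x_u).$$
For a non-negative integer function $\eta$ on $V$, put $x^\eta=\prod_v x_v^{\eta(v)}$, and for $S\subseteq V$ put $\eta(S)=\sum_{v\in S}\eta(v)$. We call $x^\eta$ a {\em term} of a polynomial if its coefficient is non-zero. An orientation $D$ of $G$ is an {\em Alon-Tarsi orientation} if the number of its spanning Eulerian sub-digraphs of even size differs from the number of those of odd size. Every acyclic orientation is of this kind. By \cite{AT}, the terms of $P_G$ are exactly the monomials $x^{d_D^+}$ with $D$ an Alon-Tarsi orientation, and for such a $D$ the graph can be coloured from arbitrary lists of sizes $d_D^+(v)+1$. Schauz \cite{Sch} showed that this holds even when the lists are revealed online. The {\em Alon-Tarsi number} $AT(G)$ is the least $k$ such that $G$ has an Alon-Tarsi orientation with all out-degrees less than $k$ \cite{JT}.

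Write $\mad(G)$ for the maximum average degree of a subgraph of $G$. Counting edges, and using an acyclic orientation, one gets
\begin{equation}\label{eq-trivial}
\lceil \mad(G)/2\rceil+1\le AT(G)\le \lfloor\mad(G)\rfloor+1 .
\end{equation}
For a bipartite graph nothing cancels in the expansion of $P_G$, and the lower bound is attained \cite{AT}. For other graphs the difficulty is to control the cancellation caused by odd cycles. Zhu \cite{Zhu} did this for planar graphs. He proved $AT(G)\le5$ by an induction along the outer face, modelled on Thomassen's proof of $5$-choosability \cite{TH}. This paper gives a way to control the cancellation that needs no embedding.

\begin{theorem}\label{thm-main}
Assume $G$ is the edge-disjoint union of spanning subgraphs $B$ and $H$, where $B$ is bipartite. Let $D_B$ be any orientation of $B$, and let $D_H$ be an Alon-Tarsi orientation of $H$. Then $G$ has an Alon-Tarsi orientation $D$ such that
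$$d_D^+(v)\le d_{D_B}^+(v)+2d_{D_H}^+(v)$$
for every vertex $v$, and $d_D^+(v)\le d_{D_H}^+(v)$ for every vertex $v$ that is isolated in $B$.
\end{theorem}

No relation between $D_B$ and $D_H$ is assumed. Their union may contain any number of odd directed cycles. The edges of $B$ are still counted only once each, as they would be if $H$ were absent.

\begin{corollary}\label{cor-union}
For every graph $H$ and every bipartite graph $B$,
$$AT(H\cup B)\le 2AT(H)+AT(B)-2=\lceil \mad(B)/2\rceil+2AT(H)-1 .$$
\end{corollary}

So the lower bound in (\ref{eq-trivial}) is correct up to an additive constant for graphs that become bipartite when the edges of a subgraph of bounded degeneracy are deleted. Such graphs may be arbitrarily dense, and the upper bound in (\ref{eq-trivial}) is then too large by a factor close to $2$.

\begin{corollary}\label{cor-forests}
Assume $V(G)$ is partitioned into sets $V_1,V_2$, each inducing a forest.
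\begin{enumerate}
\item $AT(G)\le\lceil\mad(G)/2\rceil+3$.
\item If the graph formed by the edges between $V_1$ and $V_2$ has maximum average degree at most $4$, then $AT(G)\le 5$. This is the case if $G$ embeds in the plane, the projective plane, the torus or the Klein bottle.
\item If $G$ is planar, $u\in V_1$ and $w\in V_2$, then $G-uw$ has an Alon-Tarsi orientation in which $u$ and $w$ are sinks and all out-degrees are at most $4$. Here $G-uw=G$ if $uw$ is not an edge.
\end{enumerate}
\end{corollary}

In \cite{Zhu} the two sinks are the ends of a boundary edge, whereas in (3) they may be far apart. On the other hand, Corollary \ref{cor-forests} does not cover every planar graph: a plane triangulation splits into two induced forests if and only if its dual is Hamiltonian \cite{St}.

Counting some edges twice is not a new idea. The closest earlier result is a lemma of Kostochka and Yancey \cite{KY}. It says that a digraph is kernel-perfect if the edges meeting a given independent set are oriented arbitrarily and all other edges are replaced by digons. That lemma gives list colourings, but it does not give terms of $P_G$, and it allows extra edges on only one side of the bipartition. Kozik and Podkanowicz \cite{KP} and Gu and Zhu \cite{GZ} reproved Zhu's theorem with arcs of weight two, chosen by means of the plane embedding. Grytczuk, Jendrol' and Zaj\k{a}c \cite{GJZ} discuss splitting a graph into two parts and multiplying a term of one by a term of the other. In Theorem \ref{thm-main} this product may have coefficient zero, and we do not say which term survives.

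Cohomological arguments have recently been used with the Combinatorial Nullstellensatz by Wu and Yang \cite{WY}, and independently by Davis (see \cite{WY}). They treat products of arbitrary linear forms, where a simple factor costs essentially two units of exponent. Their results are not used below. The Hall-type condition in Theorem \ref{thm-poly} resembles the hard Lefschetz criterion of Hu and Xiao \cite{HX} for products of nef classes on complex tori. Their criterion charges every subfamily for the whole degree of the class. We charge a subfamily only for the variables that it involves, and this is what gives a bound at each vertex.

\section{A proof of Theorem \ref{thm-main}}

We prove a statement about polynomials. Let $\ell_1,\dots,\ell_m$ be non-zero linear forms in the variables $x_v$, $v\in V$. For $J\subseteq[m]=\{1,\dots,m\}$, let $S(J)$ be the set of those $v$ for which $x_v$ occurs in some $\ell_j$ with $j\in J$.

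\begin{theorem}\label{thm-poly}
Assume the coefficients of $\ell_1,\dots,\ell_m$ are non-negative integers, and $g$ is any real polynomial with a term $x^\alpha$. Let $k\ge\alpha$ be an integer function on $V$ such that
\begin{equation}\label{eq-hall}
k(S(J))\ge 2\alpha(S(J))+|J|\qquad\text{for every }J\subseteq[m].
\end{equation}
Then $g\,\ell_1\cdots\ell_m$ has a term $x^\gamma$ with $\gamma\le k$.
\end{theorem}

To deduce Theorem \ref{thm-main}, replace $x_v$ by $-x_v$ for all $v$ on one side of a bipartition of $B$. This does not change the set of terms of any polynomial. It turns $P_G=P_HP_B$ into $g\prod_{uv\in E(B)}(x_u+x_v)$, where $g$ has the same terms as $P_H$. Let $\alpha=d^+_{D_H}$ and $\beta=d^+_{D_B}$, so that $x^\alpha$ is a term of $g$. Put $k(v)=\alpha(v)$ if $v$ is isolated in $B$, and $k(v)=2\alpha(v)+\beta(v)$ otherwise. For $J\subseteq E(B)$, the set $S(J)$ contains no isolated vertex of $B$ and contains the tail of every edge of $J$. Hence $\beta(S(J))\ge|J|$, and (\ref{eq-hall}) holds. The term $x^\gamma$ given by Theorem \ref{thm-poly} yields the required orientation $D$.

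\medskip

We use three classical results. Varieties are complex, and cohomology has real coefficients.

\begin{fact}[Andreotti and Frankel \cite{AF}]\label{fact-AF}
If $W$ is a smooth affine variety of complex dimension $n$, then $H^q(W)=0$ for all $q>n$.
\end{fact}

\begin{fact}[Hard Lefschetz and Hodge-Riemann; see {\cite[Vol.~I, Ch.~6]{Vo}}]\label{fact-HL}
Let $Y$ be a smooth projective variety, all of whose components have dimension $d$, and let $\lambda\in H^2(Y)$ be an ample class.
\begin{enumerate}
\item For $0\le r\le d$, multiplication by $\lambda^{d-r}$ is a bijection $H^r(Y)\to H^{2d-r}(Y)$.
\item If $2p\le d$, and $\zeta\in H^{2p}(Y)$ is a non-zero class of type $(p,p)$ with $\lambda^{d-2p+1}\zeta=0$, then $(-1)^p\int_Y\lambda^{d-2p}\zeta^2>0$.
\end{enumerate}
\end{fact}

\begin{fact}[Deligne {\cite[Th\'eor\`eme 4.1.1]{De}}]\label{fact-De}
Let $\pi:Z\to\Pi$ be a surjective morphism of smooth connected projective varieties. Assume $\pi$ is smooth over a Zariski open set $\Pi^\circ$, and $Y$ is the fibre over a point $s\in\Pi^\circ$. Then the image of the restriction map $H^*(Z)\to H^*(Y)$ is the space of classes fixed by the monodromy action of $\pi_1(\Pi^\circ,s)$.
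\end{fact}

The case $m=0$ of Theorem \ref{thm-poly} is trivial, so let $m\ge1$. As $\ell_1\cdots\ell_m$ is homogeneous, we may replace $g$ by its homogeneous part containing $x^\alpha$. For $S\subseteq V$ let
$$X_S=\prod_{v\in S}\PP^{k(v)},\qquad X=X_V.$$
Identify $x_v$ with the hyperplane class of the factor indexed by $v$. Then
$$H^*(X)=\RR[x_v:v\in V]\big/\big(x_v^{k(v)+1}:v\in V\big),$$
and $\int_X$ extracts the coefficient of $x^k$. So we have to show that $g\,\ell_1\cdots\ell_m\neq0$ in $H^*(X)$.

Write $\ell_j=\sum_v a_{jv}x_v$, and let $L_j$ be the line bundle on $X$ with first Chern class $\ell_j$. Its sections are the polynomials that are homogeneous of degree $a_{jv}$ in the coordinates of the factor $v$, for each $v$. They have no common zero, and they depend only on the factors in $S(\{j\})$. By (\ref{eq-hall}) one of these factors has positive dimension, so $\dim H^0(X,L_j)\ge2$.

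Given non-zero sections $s=(s_1,\dots,s_m)$ of $L_1,\dots,L_m$, let $Y_s\subseteq X$ be their common zero set. We show that for general $s$, the class $g$ is non-zero on $Y_s$, and that this forces $g\,\ell_1\cdots\ell_m\ne0$.

\begin{lemma}\label{lem-complement}
For every $s$, the class $x^{k-\alpha}$ restricts to zero on $X\setminus Y_s$.
\end{lemma}

\begin{proof}
The sets $U_j=\{s_j\ne0\}$ form an open cover of $U=X\setminus Y_s$. For $\emptyset\neq J\subseteq[m]$ we have
$$\bigcap_{j\in J}U_j=W_J\times X_{V\setminus S(J)},$$
where $W_J$ is the subset of $X_{S(J)}$ on which $\prod_{j\in J}s_j\neq0$. This product has positive degree in every factor of $X_{S(J)}$. So it is a section of a very ample line bundle on $X_{S(J)}$, and $W_J$ is a smooth affine variety of dimension $k(S(J))$. Let $W_\emptyset$ be a point. If $J'\subseteq J$, then the coordinate projection maps $W_J$ into $W_{J'}$. We pull back differential forms along such projections without changing their names.

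Put $\mu=k-\alpha$. Let $\sigma_v$ be a smooth closed $2$-form on $\PP^{k(v)}$ that represents $x_v$, and for $S\subseteq V$ let $\Omega_S=\bigwedge_{v\in S}\sigma_v^{\mu(v)}$. These forms are closed and have even degree, and $\Omega_V$ represents $x^{k-\alpha}$.

By induction on $|J|$ we construct a smooth form $\theta_J$ on $W_J$, of degree $2\mu(S(J))-|J|$. We start with $\theta_\emptyset=1$, and for $J=\{j_0<\dots<j_p\}$ we require
\begin{equation}\label{eq-theta}
d\theta_J=\sum_{i=0}^p(-1)^i\,\theta_{J-j_i}\wedge\Omega_{S(J)\setminus S(J-j_i)} .
\end{equation}
Assume the forms for all proper subsets of $J$ have been constructed, and let $\rho$ be the right-hand side of (\ref{eq-theta}). It is a form on $W_J$, and it is closed. Indeed, if $p=0$ then $\rho=\Omega_{S(J)}$. If $p\ge1$, compute $d\rho$ by applying (\ref{eq-theta}) to the sets $J-j_i$. For $a<b$ and $J'=J-j_a-j_b$, the form $\theta_{J'}\wedge\Omega_{S(J)\setminus S(J')}$ appears once with sign $(-1)^{a+b-1}$ and once with sign $(-1)^{a+b}$. So $d\rho=0$. By (\ref{eq-hall}),
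$$\deg\rho=2k(S(J))-2\alpha(S(J))-|J|+1>k(S(J))=\dim_{\mathbb{C}}W_J .$$
By Fact \ref{fact-AF}, $\rho$ is exact, and we take $\theta_J$ to be a primitive of it.

For $0\le p\le m-1$, let $c_p$ be the \v{C}ech $p$-cochain of the cover $(U_j)$ whose value on a set $J$ of size $p+1$ is $\theta_J\wedge\Omega_{V\setminus S(J)}$. Let $\delta$ be the \v{C}ech differential. Multiplying (\ref{eq-theta}) by $\Omega_{V\setminus S(J)}$ gives
$$dc_0=(\Omega_V|_{U_j})_{j\in[m]},\qquad dc_p=\delta c_{p-1}\quad(1\le p\le m-1).$$
Also $\delta c_{m-1}=0$, as the cover has only $m$ members. In the \v{C}ech-de Rham complex the total differential is $\delta+(-1)^pd$ on $p$-cochains. Therefore $(\Omega_V|_{U_j})_{j\in[m]}$ is the total differential of
$$\sum_{p=0}^{m-1}(-1)^{p(p-1)/2}c_p .$$
Restriction to the members of the cover induces an isomorphism from $H^*(U)$ to the cohomology of this complex \cite[Proposition 8.8]{BT}. Hence $\Omega_V$ is exact on $U$.
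\end{proof}

Since $x^{k-\alpha}\neq0$ in $H^*(X)$, Lemma \ref{lem-complement} shows that $Y_s$ is never empty. We now let $s$ vary. Let $\Pi$ be the product of the projective spaces of lines in $H^0(X,L_j)$, $j\in[m]$, and let
$$Z=\{(y,s)\in X\times\Pi:\ s_1(y)=\dots=s_m(y)=0\}.$$
For each $j$, the sections of $L_j$ that vanish at a given point form a hyperplane in $H^0(X,L_j)$. So $Z\to X$ is a fibre product of $m$ projective bundles. Thus $Z$ is a smooth connected projective variety of dimension $\dim X+\dim\Pi-m$. By the projective bundle formula, the ring $H^*(Z)$ is generated by $H^*(X)$ and the hyperplane classes of the factors of $\Pi$.

The projection $\pi:Z\to\Pi$ is surjective. By generic smoothness, it is smooth over a non-empty Zariski open set $\Pi^\circ$. Fix $s\in\Pi^\circ$ and put $Y=Y_s$. Then $Y$ is smooth of pure dimension $d=\dim X-m$, and is cut out transversally by $s_1,\dots,s_m$. Consequently
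\begin{equation}\label{eq-class}
\int_Y\xi|_Y=\int_X\xi\,\ell_1\cdots\ell_m\qquad\text{for all }\xi\in H^*(X).
\end{equation}
Let $I$ be the image of $H^*(X)$ in $H^*(Y)$. The hyperplane classes of $\Pi$ vanish on the fibre $Y$, so $I$ is also the image of $H^*(Z)$. By Fact \ref{fact-De}, $I$ is the space of classes fixed by the monodromy.

\begin{lemma}\label{lem-pairing}
If $\eta\in I$ is homogeneous and non-zero, then $\int_Y\eta\,\eta'\ne0$ for some $\eta'\in I$.
\end{lemma}

\begin{proof}
All classes in $I$ are polynomials in the $x_v$. So $I$ has no part of odd degree, and its classes of degree $2p$ have type $(p,p)$. Let $\lambda\in I$ be the restriction of the ample class $\sum_vx_v$.

Choose $t\ge0$ maximal such that $\lambda^t\eta\neq0$, and let $2q$ be the degree of $\lambda^t\eta$. By Fact \ref{fact-HL}(1), multiplication by $\lambda$ is injective in degrees less than $d$. Hence $d\le 2q\le 2d$. Put $p=d-q$. By Fact \ref{fact-HL}(1) again, there is a unique $\zeta\in H^{2p}(Y)$ with
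$$\lambda^{d-2p}\zeta=\lambda^t\eta .$$
The monodromy acts by ring automorphisms that fix $\lambda$ and $\eta$. By uniqueness it fixes $\zeta$. Thus $\zeta\in I$, and $\zeta$ has type $(p,p)$. Moreover $\zeta\ne0$ and $\lambda^{d-2p+1}\zeta=\lambda^{t+1}\eta=0$. By Fact \ref{fact-HL}(2),
$$\int_Y\eta\cdot\lambda^t\zeta=\int_Y\lambda^{d-2p}\zeta^2\neq0 .$$
So we may take $\eta'=\lambda^t\zeta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-poly}.}
Let $i:Y\to X$ be the inclusion. The Gysin sequence
$$H^{r-2m}(Y)\xrightarrow{\ i_*\ }H^r(X)\longrightarrow H^r(X\setminus Y)$$
is exact. By Lemma \ref{lem-complement}, $x^{k-\alpha}=i_*\tau$ for some $\tau\in H^*(Y)$. By the projection formula,
$$\int_Y g|_Y\cdot\tau=\int_X g\,x^{k-\alpha}.$$
The right-hand side is the coefficient of $x^\alpha$ in $g$, which is non-zero. Hence $g|_Y\neq0$. By Lemma \ref{lem-pairing}, there is $h\in H^*(X)$ with $\int_Y(gh)|_Y\ne0$. By (\ref{eq-class}), $\int_X gh\,\ell_1\cdots\ell_m\neq0$. Therefore $g\,\ell_1\cdots\ell_m\neq0$ in $H^*(X)$. \qed

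\section{Consequences and examples}

We use Hakimi's theorem \cite{Ha}: a graph has an orientation with out-degrees at most $\beta$ if and only if every vertex set $S$ spans at most $\beta(S)$ edges.

\medskip
\noindent{\bf Proof of Corollary \ref{cor-union}.}
Orient $B$ with out-degrees at most $\lceil\mad(B)/2\rceil=AT(B)-1$, and then delete from $B$ the edges that belong to $H$. Take an Alon-Tarsi orientation of $H$ with out-degrees at most $AT(H)-1$, and apply Theorem \ref{thm-main}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor-forests}.}
Let $H=G[V_1]\cup G[V_2]$, and let $B$ consist of the remaining edges. Directing each tree of $H$ towards a root gives an acyclic orientation with out-degrees at most $1$. So $AT(H)\le2$, and Corollary \ref{cor-union} gives $AT(G)\le\lceil\mad(B)/2\rceil+3$. This proves (1) and the first part of (2). By Euler's formula, a bipartite graph with $n$ vertices on a surface of non-negative Euler characteristic has at most $2n$ edges. This gives the rest of (2).

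For (3), choose $u$ and $w$ as the roots of their trees. Let $\beta(u)=\beta(w)=0$, and let $\beta(v)=2$ for every other vertex $v$. A set $S$ with $|S|\ge3$ spans at most $2|S|-4\le\beta(S)$ edges of $B-uw$. A set $S$ with $|S|\le2$ spans at most one such edge, and spans none if $\beta(S)=0$. So $B-uw$ has an orientation with out-degrees at most $\beta$. Now apply Theorem \ref{thm-main} to $G-uw$. \qed

\medskip

The following examples show that Theorem \ref{thm-main} cannot be strengthened in any of the obvious ways. They use the fact that in every term of $P_{K_n}$, the Vandermonde polynomial, some variable has exponent $n-1$.

\medskip
\noindent{\bf The factor $2$ is needed.} Let $G=K_{2n}$, let $B$ be a perfect matching, and let $H$ be the complete $n$-partite graph formed by the other edges. It is known that $AT(H)=n$, and we recall why. As $H$ has $2n(n-1)$ edges, Lagrange interpolation shows that the coefficient of $\prod_vx_v^{n-1}$ in $P_H$ is
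$$\sum_{\phi:V\to[n]}\frac{P_H(\phi)}{\prod_v\prod_{c\in[n],\,c\ne\phi(v)}(\phi(v)-c)} .$$
Order the vertices part by part. A proper $n$-colouring is constant on each part, so its summand has a fourth power as numerator and a square as denominator. The sum is therefore positive. Thus $AT(G)=2n=2AT(H)+AT(B)-2$, and Corollary \ref{cor-union} is tight for every value of $AT(H)$.

\medskip
\noindent{\bf The two units cannot be shared.} Let $G=K_4$, let $D_B$ be a directed $4$-cycle, and let $H$ consist of its two diagonals. If each edge of $H$ could be charged once to each of its ends, as in the lemma of Kostochka and Yancey, then all out-degrees could be made at most $2$.

\medskip
\noindent{\bf $D_H$ cannot be arbitrary.} Let $G=K_5$ with vertices $a,b,c,p,q$. Let $D_H$ consist of the directed triangle $abc$ and the arc $(p,q)$. In $D_B$, direct the edges from $q$ to $a,b,c$ and from $a,b,c$ to $p$. Then $d_{D_B}^++2d_{D_H}^+\le3$ at every vertex.

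\medskip
\noindent{\bf It is not enough for $D_B$ to be acyclic.} Let $G=K_7$ with vertex set $[7]$. Let $H$ be the tree with edges $15,26,56,37,47,67$, directed towards a root. Direct every other edge from its larger end to its smaller end. Then $D_B$ is acyclic with out-degrees at most $3$, and $d_{D_B}^++2d_{D_H}^+\le5$ at every vertex.

\medskip

Every plane triangulation with $n\ge 4$ vertices becomes bipartite when the $n-2$ edges dual to a perfect matching of its dual are deleted. So in Theorem \ref{thm-main} the odd cycles of a planar graph cost less than one extra unit per vertex on average. We have not been able to distribute these units evenly in all cases, and the following strengthening of Zhu's theorem is left open. A regular orientation of $K_5$ shows that it fails for general graphs.

\begin{question}
Let $D_0$ be any orientation of a planar graph $G$. Does $G$ have an Alon-Tarsi orientation $D$ with $d_D^+(v)\le d_{D_0}^+(v)+1$ for every vertex $v$?
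\end{question}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon, M. Tarsi, {\em Colorings and orientations of graphs}, Combinatorica 12 (1992) 125--134.

\bibitem{AF} A. Andreotti, T. Frankel, {\em The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959) 713--717.

\bibitem{BT} R. Bott, L. W. Tu, {\em Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{De} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971) 5--57.

\bibitem{GJZ} J. Grytczuk, S. Jendrol', M. Zaj\k{a}c, {\em Graph polynomials and paintability of plane graphs}, arXiv:2004.02159.

\bibitem{GZ} Y. Gu, X. Zhu, {\em The Alon-Tarsi number of planar graphs -- a simple proof}, arXiv preprint, 2022.

\bibitem{Ha} S. L. Hakimi, {\em On the degrees of the vertices of a directed graph}, J. Franklin Inst. 279 (1965) 290--308.

\bibitem{HX} J. Hu, J. Xiao, {\em Hard Lefschetz properties, complete intersections and numerical dimensions}, arXiv:2212.13548.

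\bibitem{JT} T. Jensen, B. Toft, {\em Graph Coloring Problems}, Wiley, 1995.

\bibitem{KY} A. Kostochka, M. Yancey, {\em Ore's conjecture on color-critical graphs is almost true}, J. Combin. Theory Ser. B 109 (2014) 73--101.

\bibitem{KP} J. Kozik, B. Podkanowicz, {\em Schnyder woods and Alon-Tarsi number of planar graphs}, Electron. J. Combin. 31 (2024).

\bibitem{Sch} U. Schauz, {\em A paintability version of the Combinatorial Nullstellensatz, and list colorings of $k$-partite $k$-uniform hypergraphs}, Electron. J. Combin. 17 (2010) R176.

\bibitem{St} S. K. Stein, {\em B-sets and planar maps}, Pacific J. Math. 37 (1971) 217--224.

\bibitem{TH} C. Thomassen, {\em Every planar graph is $5$-choosable}, J. Combin. Theory Ser. B 62 (1994) 180--181.

\bibitem{Vo} C. Voisin, {\em Hodge Theory and Complex Algebraic Geometry I, II}, Cambridge University Press, 2002 and 2003.

\bibitem{WY} H. Wu, N. Yang, {\em Proof of the weighted permanent conjecture}, arXiv:2612.29378.

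\bibitem{Zhu} X. Zhu, {\em The Alon-Tarsi number of planar graphs}, J. Combin. Theory Ser. B 134 (2019) 354--358.

\end{thebibliography}

\end{document}
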